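\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb,mathtools,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Qc}{\mathcal{Q}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
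\DeclareMathOperator{\ch}{ch}

\begin{document}
\title{On the Non-Uniqueness of Fano Manifolds with a Given Quantum Period}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It has been conjectured that the quantum period of a Fano manifold determines its deformation family. We show that this is false in every dimension $n\ge 11$.

We first construct a Fano fourfold which carries an action of a two-dimensional torus and fibres over the projective plane. It has an invariant which is inverted when the orientation of the character lattice is reversed, in the manner of the directed singularity content of a Fano polygon. We then form a bundle of these fourfolds over a base which fixes the orientation. The total space is a rigid Fano manifold which is not isomorphic to its complex conjugate. The two manifolds have the same quantum period and lie in different deformation families.

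Finally, we show that arbitrarily many families can share a quantum period, and that such families need not be Galois conjugate.
\end{abstract}
\maketitle

\section{Introduction}
The \emph{Fanosearch programme} of Coates--Corti--Galkin--Golyshev--Kasprzyk~\cite{CCGGK} aims to classify Fano manifolds through mirror symmetry. Its basic invariant is the \emph{quantum period} $G_X$, a power series whose coefficients are genus zero Gromov--Witten invariants of~$X$. A Laurent polynomial is \emph{mirror dual} to~$X$ when its classical period is the regularisation of~$G_X$. The classical period is unchanged by mutation~\cite{ACGK}, and the quantum period is unchanged by deformation. The programme proposes to list the deformation families of Fano manifolds by listing suitable mutation classes of Laurent polynomials.

A mirror sees a Fano manifold only through its quantum period. This approach therefore rests on the following expectation.

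\begin{conjecture}[{\cite[\S1]{CKPT},~\cite{CKV}}]\label{conj:period}
Two Fano manifolds with the same quantum period are deformation-equivalent.
\end{conjecture}

The computations of Coates--Corti--Galkin--Kasprzyk~\cite{CCGK} confirm the conjecture in dimension at most three. In dimension four there is no classification, and the quantum period is the main tool used to sort the known constructions into families~\cite{CGKS,CKP,Kal}. It is known that a classical period does not change when the lattice of exponents is refined~\cite[\S1.1]{CKPT}. This corresponds to taking a singular finite quotient, and so does not affect the conjecture. We know of no earlier counterexample among Fano manifolds.

The main result of this paper is that Conjecture~\ref{conj:period} is false.

\begin{theorem}\label{thm:main}
For every $n\ge 11$, there are two rigid Fano manifolds of dimension~$n$ which have the same quantum period and are not deformation-equivalent.
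\end{theorem}

\begin{corollary}\label{cor:mirror}
For $n\ge 11$, mirror duality is not a bijection between the deformation families of $n$-dimensional Fano manifolds and any set of mutation classes of Laurent polynomials.
\end{corollary}

The two manifolds in Theorem~\ref{thm:main} are complex conjugates. One might hope to repair the conjecture by working up to conjugation, or by allowing a bounded ambiguity. Neither repair works.

\begin{theorem}\label{thm:many}
For every $k\ge1$, there are $2^k$ rigid Fano manifolds of the same dimension and with the same quantum period, no two of which are deformation-equivalent. They form $2^{k-1}$ orbits under conjugation by $\Aut(\CC)$.
\end{theorem}

Our use of orientation echoes an idea of Hall~\cite{Hall}. The singularity type of a cone in a Fano polygon is a $\GL_2(\ZZ)$-invariant, and so it forgets the orientation of the cone. Hall's \emph{directed singularity content} records each cone only up to~$\SL_2(\ZZ)$. The residue modulo the determinant that describes the cone is then inverted by a reflection, and this finer datum is still a mutation-invariant. Hall also shows how to remove the symmetries of a polygon while keeping its numerical data~\cite[\S5.3]{Hall}. Both steps have loose analogues for smooth varieties. In the next statement, $T$ is the torus with character lattice~$\ZZ^2$.

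\begin{proposition}\label{prop:fourfold}
For each primitive cube root of unity~$\zeta$, there is a smooth Fano fourfold $Y(\zeta)$, defined over~$\QQ(\zeta)$, with an action of~$T$. The fourfolds $Y(\zeta)$ and $Y(\zeta^{-1})$ are complex conjugate. They are exchanged by a reflection of~$\ZZ^2$, but they are not $T$-equivariantly isomorphic.
\end{proposition}

\noindent
We distinguish the two fourfolds by a \emph{directed constant} $\delta=\zeta$, which a reflection inverts. We then remove the reflection by forming a $Y(\zeta)$-bundle over $\PP^p\times\PP^q$ with $p\ne q$. This makes~$\delta$ an invariant of the total space. The quantum period cannot detect it, since Gromov--Witten invariants are unchanged by conjugation.

The fourfold is a model of a Severi--Brauer surface, built from left ideals in an order. Such models are due to Artin~\cite{Art} and Maeda~\cite{Mae}; see also Kresch--Tschinkel~\cite{KT}. We prove everything that we need about it directly, using coordinates modelled on those of Haiman~\cite{Hai} for the Hilbert scheme of points. Conjugate varieties have been a source of counterexamples since Serre~\cite{Ser}. The closest precedent for Theorem~\ref{thm:main} is due to Kharlamov--Kulikov~\cite{KK}, who found rigid surfaces of general type which are not isomorphic to their complex conjugates.

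The paper is organised as follows. In~\S\ref{sec:prelims}, we collect the facts that we need about deformations, quantum periods, and torus actions, and we define~$Y(\zeta)$. In~\S\ref{sec:fourfold}, we prove Proposition~\ref{prop:fourfold} and compute the first-order deformations of~$Y(\zeta)$. In~\S\ref{sec:bundles}, we construct the bundles and prove Theorems~\ref{thm:main} and~\ref{thm:many}. We end in~\S\ref{sec:discussion} with a discussion of the examples and of what remains open.

\section{Preliminaries}\label{sec:prelims}
\subsection{Deformations and quantum periods}
We work over~$\CC$. A \emph{Fano manifold} is a smooth connected projective variety~$X$ with~$-K_X$ ample. We write~$\Theta_X$ for the tangent sheaf, and call~$X$ \emph{rigid} if $H^1(X,\Theta_X)=0$. Since $\Theta_X\cong\Omega_X^{\dim X-1}(-K_X)$, the Akizuki--Nakano vanishing theorem gives
\begin{equation}\label{eq:nakano}
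H^i(X,\Theta_X)=0\qquad\text{for all } i\ge2.
\end{equation}
Two Fano manifolds are \emph{deformation-equivalent} if they are joined by a chain of smooth families of Fano manifolds over connected bases. The equivalence classes are the \emph{deformation families}.

\begin{lemma}\label{lem:rigid}
Two rigid Fano manifolds which are deformation-equivalent are isomorphic.
\end{lemma}
\begin{proof}
Fano manifolds form an algebraic stack which is locally of finite type. It is smooth by~\eqref{eq:nakano}, so its connected components are irreducible. A rigid manifold defines an open point of this stack, and an irreducible space has at most one open point.
\end{proof}

Let $\overline{\mathcal M}_d(X)$ be the stack of genus zero stable maps to~$X$ with one marked point and anticanonical degree~$d$. It carries a virtual class~\cite{Beh}, an evaluation map~$\mathrm{ev}$, and the first Chern class~$\psi$ of the cotangent line at the marked point.

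\begin{definition}[\cite{CCGGK,CCGK}]
The \emph{quantum period} of a Fano manifold~$X$ is
\[
G_X(t)\coloneqq 1+\sum_{d\ge2}t^d\int_{[\overline{\mathcal M}_d(X)]^{\mathrm{vir}}}\psi^{d-2}\,\mathrm{ev}^*[\mathrm{pt}].
\]
\end{definition}

For a field automorphism~$\sigma$ of~$\CC$, we write~$X^\sigma$ for the base change of~$X$ along~$\sigma$.

\begin{lemma}\label{lem:conjugate}
Let~$X$ and~$X'$ be Fano manifolds. Then $G_{X^\sigma}=G_X$ and $G_{X\times X'}=G_XG_{X'}$.
\end{lemma}
\begin{proof}
The stack of stable maps, its obstruction theory, the evaluation map, and the cotangent line are all defined algebraically, and they commute with base change along~$\sigma$. Each coefficient of~$G_X$ is the degree of a zero-cycle formed from these data, and degrees are preserved by this base change. The second statement is the product formula for quantum periods~\cite[\S E]{CCGK}.
\end{proof}

\subsection{Torus actions}
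Suppose that a torus with character lattice~$M$ acts on a smooth variety. The sections of a linearised sheaf over an invariant open set are then graded by~$M$, and the word \emph{weight} always refers to this grading. Tangent and canonical sheaves carry their natural linearisations. Thus, if a coordinate~$f$ has weight~$w$, then $\partial/\partial f$ has weight~$-w$. The weight of a linearised line bundle at a fixed point is the weight of a homogeneous local generator.

\begin{definition}
A \emph{chart} is an invariant open set which is isomorphic to an affine space, with homogeneous coordinates whose weights lie in an open half-space of~$M\otimes\QQ$.
\end{definition}

The origin is the only fixed point of a chart, and it determines the chart.

\begin{lemma}\label{lem:chart}
A chart with origin~$o$ consists exactly of the points whose orbit closure contains~$o$.
\end{lemma}
\begin{proof}
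A one-parameter subgroup which is positive on all the weights contracts the chart to~$o$. Conversely, an orbit whose closure contains~$o$ meets the chart, and so lies in it.
\end{proof}

We also use two standard consequences of localisation. We write~$\chi^w$ for the character of weight~$w$.

\begin{lemma}\label{lem:localisation}
Let~$Y$ be a smooth projective variety with a torus action, and suppose that~$Y$ is covered by charts.
\begin{itemize}
\item[(i)] Two linearised line bundles with the same weight at every fixed point are numerically equivalent.
\item[(ii)] We have
\[
\sum_i(-1)^i\ch H^i(Y,\Theta_Y)=\sum_{\textup{charts}}\frac{\sum_w\chi^{-w}}{\prod_w(1-\chi^w)},
\]
where~$w$ runs over the weights of the coordinates of the chart.
\end{itemize}
\end{lemma}
\begin{proof}
Every curve is rationally equivalent to a combination of invariant curves~\cite[Theorem~1]{FMSS}. The fixed points are isolated, so the normalisation of an irreducible invariant curve is~$\PP^1$ with a non-trivial action. The degree of a linearised line bundle on it is determined by the weights at the two fixed points. This proves~(i). Part~(ii) is the Atiyah--Bott fixed point formula~\cite{AB} for~$\Theta_Y$.
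\end{proof}

\subsection{An order on the projective plane}\label{subsec:order}
From now on, $M=\ZZ^2$ and $T=\Spec\CC[M]$. Fix a primitive cube root of unity~$\zeta$, and let
\[
A\coloneqq\CC\langle u^{\pm1},v^{\pm1}\rangle/(vu-\zeta uv).
\]
We grade~$A$ by giving the monomial $\mathbf u^m\coloneqq u^iv^j$ the weight $m=(i,j)$. The monomials satisfy
\begin{equation}\label{eq:commute}
\mathbf u^{m'}\mathbf u^{m}=\zeta^{\det(m,m')}\,\mathbf u^{m}\mathbf u^{m'}.
\end{equation}
The centre of~$A$ is $\CC[3M]=\CC[a^{\pm1},b^{\pm1}]$, where $a\coloneqq u^3$ and $b\coloneqq v^3$.

Let $\rho(i,j)\coloneqq(-i-j,i)$. This is an element of $\SL_2(\ZZ)$ of order three, and it permutes the cones
\[
C_0\coloneqq\{i\ge0,\ j\ge0\},\qquad C_1\coloneqq\{j\ge0,\ i+j\le0\},\qquad C_2\coloneqq\{i\ge0,\ i+j\le0\}.
\]
The three affine planes $\Spec\CC[C_k\cap3M]$ glue to~$\PP^2$, and we call them its \emph{corners}. The first corner has coordinates~$a$ and~$b$. The subalgebras of~$A$ spanned by the monomials with weights in~$C_k$ glue to a $T$-linearised sheaf of algebras~$\Ac$ on~$\PP^2$. It is locally free of rank nine.

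Over a point with $ab\neq0$, the fibre of~$\Ac$ is the algebra of $3\times3$ matrices: up to scalars, $u$ is diagonal with entries $1,\zeta,\zeta^2$ and~$v$ is a cyclic permutation matrix. Its left ideals of codimension three are the annihilators of non-zero vectors in~$\CC^3$, and so form a projective plane. As the point varies, these planes sweep out an irreducible fourfold in the Grassmann bundle of rank three quotients of~$\Ac$.

\begin{definition}
The projective variety $Y=Y(\zeta)$ is the closure of this fourfold in the Grassmann bundle, with its reduced structure. We write $\tau\colon Y\to\PP^2$ for the projection, $\Qc$ for the universal quotient of~$\tau^*\Ac$, and $e\in H^0(Y,\Qc)$ for the image of~$1$.
\end{definition}

Being a left ideal is a closed condition, so~$\Qc$ is a $\tau^*\Ac$-module generated by~$e$. The torus~$T$ acts on~$Y$. The construction is defined over~$\QQ(\zeta)$, and $Y(\zeta)^\sigma=Y(\sigma\zeta)$.

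\begin{remark}\label{rem:symmetry}
Since $\det\rho=1$, equation~\eqref{eq:commute} shows that $u\mapsto\mathbf u^{\rho(1,0)}$ and $v\mapsto\mathbf u^{\rho(0,1)}$ define an automorphism of~$A$. It induces an automorphism of~$Y$ which permutes the three corners and transforms weights by~$\rho$. We use it to transfer statements from the first corner to the other two. In contrast, the reflection $(i,j)\mapsto(j,i)$ has determinant~$-1$. It also preserves the set of cones, but it induces an isomorphism from~$Y(\zeta)$ to~$Y(\zeta^{-1})$.
\end{remark}

\section{A Fano fourfold with a directed invariant}\label{sec:fourfold}
In this section we prove Proposition~\ref{prop:fourfold}. All the arguments use explicit coordinates over the first corner, so we begin with these.

\subsection{Local coordinates}
Let $U$, $V$, and~$W$ be the open subsets of the preimage of the first corner on which $(e,ue,u^2e)$, $(e,ve,v^2e)$, and $(e,ue,ve)$, respectively, is a basis of~$\Qc$.

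\begin{proposition}\label{prop:charts}
The sets $U$, $V$, and~$W$ are charts, and they cover the preimage of the first corner. Their weights are as follows.
\[
\begin{array}{c|c|c|c|c}
\textup{chart}&\textup{coordinates}&\textup{weights of the coordinates}&-K_Y&\det\Qc\\\hline
U&a,c_0,c_1,c_2&(3,0),\ (0,1),\ (-1,1),\ (-2,1)&(0,-3)&(3,0)\\
V&b,d_0,d_1,d_2&(0,3),\ (1,0),\ (1,-1),\ (1,-2)&(-3,0)&(0,3)\\
W&z_0,z_1,z_2,z_3&(2,-1),\ (1,0),\ (0,1),\ (-1,2)&(-2,-2)&(1,1)
\end{array}
\]
On~$U$ we have
\begin{equation}\label{eq:norm}
b=c_0^3+ac_1^3+a^2c_2^3-3ac_0c_1c_2,
\end{equation}
and the same formula holds on~$V$ with $(a,b,c_k)$ replaced by $(b,a,d_k)$. On~$W$ we have
\begin{equation}\label{eq:cubics}
a=z_1^3+(1-\zeta^2)z_0z_1z_2+\zeta z_0^2z_3,\qquad b=z_2^3-(1-\zeta^2)z_1z_2z_3+\zeta^2z_0z_3^2.
\end{equation}
In particular, $Y$ is smooth and is covered by nine charts.
\end{proposition}
\begin{proof}
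Consider a point over the first corner which is not in~$W$. The span of $e,ue,ve$ has dimension two, since otherwise~$e$ would span a submodule. So either~$ve$ lies in the span of~$e$ and~$ue$, or~$ue$ lies in the span of~$e$ and~$ve$. In the first case, the relation $vu=\zeta uv$ shows that the span of the vectors~$u^ke$ is stable under~$v$. It is thus the whole fibre, and the point lies in~$U$. In the second case, the point lies in~$V$. All three sets are non-empty, since they contain a general point of the fibre over $a=b=1$.

Each of the three sets is a closed four-dimensional subvariety of a standard affine open subset of the Grassmann bundle. Its coordinate ring is therefore generated by the entries of the matrices of~$u$ and~$v$ in the chosen basis. It is enough to show that these entries are polynomials in four functions. Those functions then give a closed embedding into~$\CC^4$, which is an isomorphism for dimension reasons.

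On~$U$, write $ve=c(u)e$ with $c(u)=c_0+c_1u+c_2u^2$. We have $u^3e=ae$ and $vu^ke=\zeta^ku^kc(u)e$, so both matrices have entries in $\CC[a,c_0,c_1,c_2]$. Moreover, $v^3e=c(\zeta^2u)c(\zeta u)c(u)e$, which gives~\eqref{eq:norm}. The set~$V$ is treated in the same way.

Where $ab\ne0$, the operator~$u$ is conjugate to~$\zeta u$, and~$v$ is conjugate to~$\zeta v$. So both have trace zero on all of~$W$, and $\det u=a$ and $\det v=b$. Since also $v(ue)=\zeta u(ve)$, their matrices on~$W$ have the form
\[
u=\begin{pmatrix}0&\alpha&\beta\\1&-z_1&z_2\\0&z_0&z_1\end{pmatrix},\qquad
v=\begin{pmatrix}0&\zeta\beta&\gamma\\0&\zeta z_2&z_3\\1&\zeta z_1&-\zeta z_2\end{pmatrix}.
\]
Comparing the entries $(3,2)$, $(2,2)$, and $(2,3)$ in $vu=\zeta uv$ gives, respectively,
\[
\alpha=-z_1^2-z_0z_2,\qquad\beta=\zeta z_0z_3-\zeta^2z_1z_2,\qquad\gamma=-\zeta^2z_2^2-\zeta z_1z_3.
\]
Hence $W\cong\CC^4$, and taking determinants gives~\eqref{eq:cubics}.

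The section~$e$ has weight zero, so the weights of the coordinates can be read from their definitions. They are positive under $i+3j$, $3i+j$, and $i+j$, respectively. The weight of~$-K_Y$ is minus their sum, and the weight of~$\det\Qc$ is the sum of the weights of the basis. The final statement follows from Remark~\ref{rem:symmetry}.
\end{proof}

\subsection{The anticanonical class}
We now compare~$-K_Y$ with the Pl\"ucker class.

\begin{proposition}\label{prop:Yfano}
The fourfold~$Y$ is Fano.
\end{proposition}
\begin{proof}
The bundle~$-K_{\PP^2}$ has weight $(-3,-3)$ at the origin of the first corner. By the table in Proposition~\ref{prop:charts} and by Remark~\ref{rem:symmetry}, the bundles~$-K_Y$ and $\det\Qc\otimes\tau^*(-K_{\PP^2})$ have the same weights at all nine fixed points. They are numerically equivalent by Lemma~\ref{lem:localisation}(i). So it suffices to show that $\det\Qc\otimes\tau^*\Oc(3)$ is ample.

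The sheaf~$\Ac$ is a direct sum of nine line bundles, indexed by~$M/3M$. The summand containing~$1$ is trivial. Let~$f$ be one of $u,u^2,v,v^2$. The summand containing~$f$ is generated on the three corners by $f$, $fa^{-1}$, and~$fb^{-1}$, so it is~$\Oc(-1)$. Thus each of
\[
1\wedge u\wedge u^2,\qquad1\wedge v\wedge v^2,\qquad1\wedge u\wedge v
\]
spans a summand $\Oc(-2)$ of $\bigwedge^3\Ac$. The pullbacks of these summands map onto~$\det\Qc$ over $U$, $V$, and~$W$, respectively. Applying Remark~\ref{rem:symmetry}, we see that $\det\Qc\otimes\tau^*\Oc(2)$ is globally generated. It is also $\tau$-ample, by the Pl\"ucker embedding. Its product with $\tau^*\Oc(1)$ is therefore ample.
\end{proof}

\subsection{Vector fields and deformations}
To prove rigidity in~\S\ref{sec:bundles}, we need the weights of $H^1(Y,\Theta_Y)$. We first find the vector fields.

\begin{lemma}\label{lem:fields}
We have $H^0(Y,\Theta_Y)=\Lie T$.
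\end{lemma}
\begin{proof}
Let $\xi\neq0$ be a vector field of weight~$(i,j)$. The general fibre of~$\tau$ is connected, so $\tau_*\Oc_Y=\Oc_{\PP^2}$. Hence~$\xi(b)$ is a polynomial in~$a$ and~$b$. In particular, it is zero or has weight in~$3M$.

Suppose that $j<0$. Every function on~$U$ has a weight with non-negative second entry, and this entry is zero only for polynomials in~$a$. It follows that $\xi(a)=0$, that $j=-1$, and that~$\xi$ is a multiple of $a^r\partial/\partial c_k$ for some~$r$ and~$k$. By~\eqref{eq:norm}, the function~$\xi(b)$ is then non-zero. Its weight is~$(i,2)$, which is a contradiction. So $j\ge0$. The same argument on~$V$ gives $i\ge0$, and so $(i,j)\in C_0$. By symmetry, $(i,j)\in C_0\cap C_1\cap C_2=\{0\}$.

A vector field of weight zero on~$U$ has the form $\lambda a\,\partial/\partial a+\sum_k\mu_kc_k\,\partial/\partial c_k$. For~$\xi(b)$ to be a multiple of~$b$, equation~\eqref{eq:norm} requires $3\mu_0=\lambda+3\mu_1=2\lambda+3\mu_2$. So $H^0(Y,\Theta_Y)$ has dimension at most two. It contains~$\Lie T$, because the weights on~$W$ generate~$M$ and hence~$T$ acts faithfully.
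\end{proof}

\begin{proposition}\label{prop:H1}
The space $H^1(Y,\Theta_Y)$ has dimension three, with weights $(-1,-1)$, $(2,-1)$, and $(-1,2)$.
\end{proposition}
\begin{proof}
Write $\chi^{(i,j)}=x^iy^j$, and put $P\coloneqq1+x+x^2$ and $R\coloneqq1+y+y^2$. The charts $U$, $V$, and~$W$ contribute the following terms to the formula in Lemma~\ref{lem:localisation}(ii):
\begin{gather*}
S_U=\frac{y+x^3P}{y(1-x^3)(1-y)(x-y)(x^2-y)},\qquad
S_V=\frac{x+y^3R}{x(1-y^3)(1-x)(y-x)(y^2-x)},\\
S_W=\frac{(x+y)(x^2+y^2)}{xy(1-x)(1-y)(x^2-y)(y^2-x)}.
\end{gather*}
We claim that
\begin{equation}\label{eq:corner}
S_U+S_V+S_W=\frac1{(1-x)(1-y)}+\frac1{(1-x^3)(1-y^3)}-\frac1{xy}.
\end{equation}
Let $\Delta\coloneqq(x-y)(x^2-y)(y^2-x)$. After multiplication by $xy(1-x^3)(1-y^3)\Delta$, the claim becomes
\[
PR\,(x^4-y^4+x^4y^2-x^2y^4-x^5+y^5)+xy\bigl(R(y^2-x)-P(x^2-y)\bigr)=\Delta\bigl(xy+PR\,(x+y-1)\bigr).
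\]
This follows from the two identities
\begin{align*}
x^4-y^4+x^4y^2-x^2y^4-x^5+y^5&=(x+y-1)\Delta+xy(x-y),\\
PR\,(x-y)+R(y^2-x)-P(x^2-y)&=\Delta,
\end{align*}
both of which are checked by expanding.

The contributions of the other two corners are obtained from~\eqref{eq:corner} by replacing $(x,y)$ with $(y/x,1/x)$ and with $(1/y,x/y)$. When we sum over the three corners, each of the first two terms on the right of~\eqref{eq:corner} sums to~$1$. Using~\eqref{eq:nakano}, we obtain
\[
\ch H^0(Y,\Theta_Y)-\ch H^1(Y,\Theta_Y)=2-\frac1{xy}-\frac{x^2}y-\frac{y^2}x.
\]
The result now follows from Lemma~\ref{lem:fields}.
\end{proof}

\subsection{The directed constant}
The weights found so far do not depend on~$\zeta$. We now show that the $T$-action nevertheless determines it. Up to scalars, $a$ is the only function of weight~$(3,0)$ on~$U$, and~$b$ is the only function of weight~$(0,3)$ on~$V$. Each coordinate~$z_k$ is likewise the only function of its weight on~$W$.

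\begin{definition}
On~$W$, write
\[
a=a_1z_1^3+a_2z_0z_1z_2+a_3z_0^2z_3,\qquad b=b_1z_2^3+b_2z_1z_2z_3+b_3z_0z_3^2.
\]
The \emph{directed constant} of~$Y$ is $\delta(Y)\coloneqq-a_2b_3/(a_3b_2)$.
\end{definition}

Reversing the orientation of~$M$ exchanges~$a$ with~$b$ and~$z_k$ with~$z_{3-k}$, and so it inverts~$\delta$. This is the analogue of the rule for directed Hermite normal forms in~\cite[\S2.1]{Hall}.

\begin{lemma}\label{lem:directed}
We have $\delta(Y(\zeta))=\zeta$. If $Y(\zeta)$ and $Y(\zeta')$ are $T$-equivariantly isomorphic, then $\zeta=\zeta'$.
\end{lemma}
\begin{proof}
The first statement is immediate from~\eqref{eq:cubics}. The weights of~$-K_Y$ at the nine fixed points are
\begin{equation}\label{eq:nine}
(0,-3),\ (-3,0),\ (-2,-2),\quad(3,0),\ (3,-3),\ (4,-2),\quad(-3,3),\ (0,3),\ (-2,4).
\end{equation}
These are distinct, so an equivariant isomorphism sends the origin of each chart to the origin of the corresponding chart. By Lemma~\ref{lem:chart}, it preserves $U$, $V$, and~$W$. It therefore multiplies each of $a,b,z_0,\ldots,z_3$ by a non-zero constant. Rescaling~$a$ or~$b$ does not change~$\delta$. Neither does rescaling the~$z_k$, since $(z_0z_1z_2)(z_0z_3^2)=(z_0^2z_3)(z_1z_2z_3)$.
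\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fourfold}]
Combine Propositions~\ref{prop:charts} and~\ref{prop:Yfano}, Remark~\ref{rem:symmetry}, and Lemma~\ref{lem:directed}.
\end{proof}

\section{Fixing the orientation}\label{sec:bundles}
The directed constant depends on the identification of the character lattice with~$\ZZ^2$. In this section, we construct Fano manifolds whose geometry determines that identification.

\subsection{Bundles over a product of projective spaces}
Let $p,q\ge3$ and $B\coloneqq\PP^p\times\PP^q$. Let~$T$ act on~$\CC^{p+1}$ and~$\CC^{q+1}$ so that their coordinates have weights $(-1,0)$ and $(0,-1)$, respectively.

\begin{definition}
We define
\[
X=X_{p,q}(\zeta)\coloneqq\bigl(Y(\zeta)\times(\CC^{p+1}\setminus0)\times(\CC^{q+1}\setminus0)\bigr)/T,
\]
and write $\pi\colon X\to B$ for the projection.
\end{definition}

The map~$\pi$ is a Zariski locally trivial bundle with fibre~$Y$. So~$X$ is smooth of dimension $4+p+q$, and $X_{p,q}(\zeta)^\sigma=X_{p,q}(\sigma\zeta)$. The torus~$T$ acts faithfully on~$X$ through its action on~$Y$.

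A $T$-linearised vector bundle~$\Fc$ on~$Y$ descends to a vector bundle~$\Fc_X$ on~$X$. An element of weight $m=(i,j)$ becomes invariant when it is multiplied by a form of bidegree~$(i,j)$. Hence
\begin{equation}\label{eq:push}
R^l\pi_*\Fc_X=\bigoplus_{m\in M}H^l(Y,\Fc)_m\otimes\Oc_B(m).
\end{equation}

\begin{proposition}\label{prop:Xfano}
The variety~$X$ is a Fano manifold.
\end{proposition}
\begin{proof}
Choose $r\geq 1$ such that $L\coloneqq\Oc_Y(-rK_Y)$ is very ample. On~$U$, the bundle~$L$ has a generator of weight $(0,-3r)$, and every function has weight with $j\ge0$. So all weights of $H^0(Y,L)$ have $j\ge-3r$. Using~$V$, we similarly get $i\ge-3r$. By~\eqref{eq:push}, the $\pi$-ample bundle $L_X\otimes\pi^*\Oc_B(3r,3r)$ is globally generated. Now
\[
\Oc_X(-rK_X)=L_X\otimes\pi^*\Oc_B\bigl(r(p+1),r(q+1)\bigr)
\]
is the product of this bundle with the pullback of $\Oc_B(r(p-2),r(q-2))$. The latter is ample on~$B$ because $p,q\ge3$. So~$-K_X$ is ample.
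\end{proof}

The weights in Proposition~\ref{prop:H1} all lie outside the effective cone of~$B$. This has the following consequence.

\begin{proposition}\label{prop:Xrigid}
The manifold~$X$ is rigid, and~$T$ is the identity component of the centre of~$\Aut^0(X)$.
\end{proposition}
\begin{proof}
By~\eqref{eq:push}, Lemma~\ref{lem:fields}, and Proposition~\ref{prop:H1}, we have
\[
\pi_*\Theta_{X/B}=\Lie T\otimes\Oc_B,\qquad R^1\pi_*\Theta_{X/B}=\Oc_B(-1,-1)\oplus\Oc_B(2,-1)\oplus\Oc_B(-1,2).
\]
The first sheaf has no~$H^1$ and the second has no sections. So $H^1(X,\Theta_{X/B})=0$ by the Leray spectral sequence. Since~$Y$ is Fano, $R\pi_*\Oc_X=\Oc_B$, and thus $H^l(X,\pi^*\Theta_B)=H^l(B,\Theta_B)$ for all~$l$. The sequence
\[
0\longrightarrow\Theta_{X/B}\longrightarrow\Theta_X\longrightarrow\pi^*\Theta_B\longrightarrow0
\]
now shows that $H^1(X,\Theta_X)=0$. It also shows that $H^0(X,\Theta_X)$ is an extension of $H^0(B,\Theta_B)$ by~$\Lie T$.

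The group $G\coloneqq\GL_{p+1}\times\GL_{q+1}$ acts on~$X$. Its centre acts as~$T$ does, and its quotient by the centre is~$\Aut^0(B)$. Therefore $\Lie G\to H^0(X,\Theta_X)$ is an isomorphism, and the centre of this Lie algebra is~$\Lie T$.
\end{proof}

\subsection{Recovering the directed constant}
We treat products from the start, since they are needed for Theorem~\ref{thm:many} and the proof is no longer.

\begin{proposition}\label{prop:distinct}
Let $p_1,q_1,\ldots,p_k,q_k\ge3$ be pairwise distinct integers, and let $\zeta_l$ and~$\zeta_l'$ be primitive cube roots of unity. Suppose that
\[
Z\coloneqq\prod_{l=1}^kX_{p_l,q_l}(\zeta_l)\qquad\text{and}\qquad Z'\coloneqq\prod_{l=1}^kX_{p_l,q_l}(\zeta_l')
\]
are isomorphic. Then $\zeta_l=\zeta_l'$ for all~$l$.
\end{proposition}
\begin{proof}
Let $\varphi\colon Z\to Z'$ be an isomorphism. Both varieties are bundles over $\mathbf B\coloneqq\prod_l(\PP^{p_l}\times\PP^{q_l})$, whose Picard group we identify with~$M^k$. Vector fields on a product of projective manifolds are sums of vector fields on the factors. So, by Proposition~\ref{prop:Xrigid}, the torus~$T^k$ is the identity component of the centre of both $\Aut^0(Z)$ and $\Aut^0(Z')$. Hence there is an automorphism~$\theta$ of~$T^k$ such that $\varphi(tz)=\theta(t)\varphi(z)$ for all $t\in T^k$ and $z\in Z$.

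We first show that~$\theta$ is the identity. The components of the fixed locus of~$T^k$ in~$Z$ are sections over~$\mathbf B$, one for each fixed point of the fibre. The conormal bundle of a component splits into line bundles of distinct weights. By construction, the summand of weight $w\in M^k$ is~$\Oc_{\mathbf B}(w)$. The same holds for~$Z'$.

Choose a component $F\subset Z$, and let $F'=\varphi(F)$. The factors of~$\mathbf B$ have distinct dimensions, so the isomorphism $\mathbf B\cong F\to F'\cong\mathbf B$ acts trivially on the Picard group. On the other hand, $\varphi$ pulls back the conormal summand of weight~$w$ along~$F'$ to the summand of weight~$\theta^*w$ along~$F$. Thus $\Oc_{\mathbf B}(w)\cong\Oc_{\mathbf B}(\theta^*w)$, and so $\theta^*w=w$. These weights generate a subgroup of finite index in~$M^k$. Hence~$\theta$ is the identity, and~$\varphi$ is equivariant.

Next, take a fixed point $o\in Z$. The orbits of~$T^k$ lie in the fibres over~$\mathbf B$. By Lemma~\ref{lem:chart}, the points whose orbit closure contains~$o$ form a chart in the fibre through~$o$. The closure of this chart is the whole fibre. It follows that~$\varphi$ restricts to a $T^k$-equivariant isomorphism of fibres
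\[
\prod_{l=1}^kY(\zeta_l)\longrightarrow\prod_{l=1}^kY(\zeta_l').
\]
Finally, fix~$l$ and consider the subtorus formed by all the factors of~$T^k$ except the $l$-th. The components of its fixed loci on the two sides are copies of $Y(\zeta_l)$ and of $Y(\zeta_l')$, respectively. So these two fourfolds are $T$-equivariantly isomorphic, and $\zeta_l=\zeta_l'$ by Lemma~\ref{lem:directed}.
\end{proof}

\subsection{The proofs of the main results}
We can now assemble the pieces.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X^\pm\coloneqq X_{3,n-7}(\zeta^{\pm1})$. By Propositions~\ref{prop:Xfano} and~\ref{prop:Xrigid}, these are rigid Fano manifolds of dimension~$n$. They are complex conjugate, so they have the same quantum period by Lemma~\ref{lem:conjugate}. Since $n-7>3$, Proposition~\ref{prop:distinct} shows that they are not isomorphic. By Lemma~\ref{lem:rigid}, they are not deformation-equivalent.
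\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mirror}]
Any Laurent polynomial which is mirror dual to~$X^+$ is also mirror dual to~$X^-$. So either these two families have no mirror in the given set, or one mutation class in the set is mirror dual to both.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
For $\varepsilon\in\{\pm1\}^k$, let $Z_\varepsilon\coloneqq\prod_{l=1}^kX_{2l+1,2l+2}(\zeta^{\varepsilon_l})$. These are Fano manifolds, and they are rigid by Proposition~\ref{prop:Xrigid} and the K\"unneth formula. They have the same quantum period by Lemma~\ref{lem:conjugate}. No two are deformation-equivalent, by Proposition~\ref{prop:distinct} and Lemma~\ref{lem:rigid}. An automorphism of~$\CC$ either fixes~$\zeta$ or inverts it, so the orbit of~$Z_\varepsilon$ is $\{Z_\varepsilon,Z_{-\varepsilon}\}$.
\end{proof}

\section{Discussion of the examples}\label{sec:discussion}
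\subsection{The role of the orientation}
The symmetry of the base has to be broken for the construction to work.

\begin{example}
Suppose that $p=q$. The reflection of Remark~\ref{rem:symmetry}, combined with the exchange of the two factors of~$B$, gives an isomorphism $X_{p,p}(\zeta)\cong X_{p,p}(\zeta^{-1})$. In particular, the ten-dimensional manifold $X_{3,3}(\zeta)$ is isomorphic to its conjugate.
\end{example}

\begin{remark}
The generic fibre of~$\tau$ is the Severi--Brauer surface of the cyclic algebra $(a,b)_\zeta$ over~$\CC(a,b)$. Lemma~\ref{lem:directed} reflects the fact that this algebra is not isomorphic to its opposite. By~\eqref{eq:commute}, the algebra depends only on the alternating form $\zeta^{\det}$ on~$M/3M$, which is why it singles out an orientation of~$M$. A determinant plays a similar role in the work of Reichstein--Youssin~\cite{RY} on actions of finite abelian groups.
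\end{remark}

\subsection{Finer invariants}
Conjecture~\ref{conj:period} cannot be repaired by using more Gromov--Witten invariants. The manifolds~$X^\pm$ admit torus actions with isolated fixed points, so their cohomology rings agree with their Chow rings by the Bia\l ynicki-Birula decomposition~\cite{BB}. Complex conjugation gives an isomorphism of Chow rings which preserves Chern classes. The proof of Lemma~\ref{lem:conjugate} shows that this isomorphism matches the descendant invariants of~$X^+$ and~$X^-$ in every genus.

The examples also give a deformation family of Fano manifolds which is not stable under complex conjugation. No member of the family of~$X^+$ can be defined over~$\mathbb R$, since such a member would lie in the family of~$X^-$ as well.

\subsection{Remaining questions}
Our results do not decide Conjecture~\ref{conj:period} in dimensions $4\le n\le10$. We have also not determined whether~$X^+$ has a mirror dual Laurent polynomial, or whether it degenerates to a toric Fano variety. So the conjecture may still hold for those Fano manifolds which have such a degeneration. If~$X^+$ does have one, then~$X^-$ degenerates to the same toric variety, since toric varieties are defined over~$\QQ$.

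\end{document}
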